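\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\title[Radial part formulas for arbitrary $K$-types]
{Cherednik operators and radial part formulas for arbitrary $K$-types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{cor}[thm]{Corollary}
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}
 \newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
 \newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}
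\newcommand{\Lieg}{{\mathfrak g}}
\newcommand{\Liek}{{\mathfrak k}}
\newcommand{\Liea}{{\mathfrak a}}
\newcommand{\Lien}{{\mathfrak n}}
\newcommand{\Liem}{{\mathfrak m}}
\newcommand{\Lies}{{\mathfrak s}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\FF}{{\mathbf F}}
\newcommand{\sL}{{\mathscr L}}
\newcommand{\sS}{{\mathscr S}}
\newcommand{\sE}{{\mathscr E}}
\newcommand{\sT}{{\mathscr T}}
\newcommand{\sA}{{\mathscr A}}
\newcommand{\sF}{{\mathscr F}}
\newcommand{\sR}{{\mathscr R}}
\newcommand{\single}{{\mathrm{single}}}
\newcommand{\triv}{{\mathrm{triv}}}
\newcommand{\reg}{{\mathrm{reg}}}
\newcommand{\Kf}{{\text{\rm $K$-finite}}}
\newcommand{\ap}[1]{\langle #1\rangle}
\newcommand{\simarrow}{\xrightarrow{\ \sim\ }}

\begin{document}

\begin{abstract}
Oda expressed radial parts of differential operators on a Riemannian
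symmetric space $G/K$ by Cherednik operators for a finite set of $K$-types.
We remove the condition on the $K$-types. To every $K$-type we attach an
explicit module over the graded Hecke algebra, and prove that it parametrizes
the differential operators intertwining the radial Casimir operator with the
Cherednik Laplacian. With these operators in place of restriction, the
Chevalley restriction theorem, the Harish-Chandra homomorphism and both
radial part formulas extend to all $K$-types. We also disprove two simpler
forms of such an extension: the module need not be induced from the Weyl
group, and Cherednik operators with matrix coefficients need not exist.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $G=NAK$ be an Iwasawa decomposition of a real semisimple Lie group. As in
\cite{O2}, $K$ is compact and $G$ acts on $\Lieg_\CC$ by inner automorphisms.
We write $M$ for the centralizer of $A$ in $K$, $W$ for the Weyl group, and
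$\ell$, $r$ for the left and right regular actions. Let
$\gamma:U(\Lieg_\CC)\to S:=S(\Liea_\CC)$ be the Harish-Chandra projection and
$\gamma_0:C^\infty(G/K)\to C^\infty(A)$ the restriction. By work of Heckman
\cite{He} and Cherednik \cite{Ch}, the \emph{Cherednik operators} $\sT$ satisfy
\begin{equation}\label{eq:classical}
\gamma_0(r(\Delta)f)=\sT(\gamma(\Delta))\,\gamma_0(f)
\qquad(\Delta\in U(\Lieg_\CC)^K,\ f\in C^\infty(G/K)^K).
\end{equation}
Together with $W$ they make $C^\infty(A)$ a module over a \emph{graded Hecke
algebra} $\HH=S\otimes\CC W$.

Oda \cite{O1,O2} extended \eqref{eq:classical} to non-invariant functions and
operators. For a $K$-module $V$ and a $W$-module $U$ put
\[
P_G(V)=U(\Lieg_\CC)\otimes_{U(\Liek_\CC)}V,\qquad
P_\HH(U)=\HH\otimes_{\CC W}U.
\]
We identify $\Hom_K(V,\cdot)$ with $\Hom_{\Lieg_\CC,K}(P_G(V),\cdot)$. Each
$\Psi\in\Hom_K(E,P_G(V))$ induces, on $M$-fixed $\Lien$-coinvariants, an
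$S$-linear map $\Gamma(\Psi):S\otimes E^M\to S\otimes V^M$. If $E$ and $V$ are
\emph{single-petaled} (see \S\ref{sec:H}), then $\Gamma(\Psi)$ is an
$\HH$-homomorphism $P_\HH(E^M)\to P_\HH(V^M)$, restriction to $A$ gives a
bijection $\Gamma_0$ of $\Hom_K(V,C^\infty(G/K))$ onto
$\Hom_\HH(P_\HH(V^M),C^\infty(A))$, and one has the two \emph{radial part
formulas}
\begin{align}
\Gamma_0(r(\Delta)\circ\Phi)&=\sT(\gamma(\Delta))\circ\Gamma_0(\Phi),
\label{eq:radI}\\
\Gamma_0(\Phi\circ\Psi)&=\Gamma_0(\Phi)\circ\Gamma(\Psi)\label{eq:radII}
\end{align}
\cite[Theorems 2.3, 5.1, 6.5 and 7.3]{O2}. Partial versions hold for
\emph{quasi-single-petaled} $K$-types. Even these form a finite set
\cite[Proposition 3.19]{O1}.

Related results rest on similar smallness conditions. For complex groups they
are Broer's restriction theorem \cite{Br} and the comparison of radial parts
with Dunkl operators in \cite[Appendix D]{EG}. For vector bundles attached to
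small $K$-types see Oda and Shimeno \cite{OS}. For arbitrary representations
of a complex group, Khoroshkin, Nazarov and Vinberg \cite{KNV} describe the
images of the Chevalley and Harish-Chandra maps, which is a question about
polynomials rather than radial parts. Buri\'c and Schomerus \cite{BS} construct
differential operators which shift the $K$-type of an eigenfunction of the
Casimir operator.

In this paper we prove \eqref{eq:radI} and \eqref{eq:radII} for \emph{all}
$K$-types. First we determine the module which has to replace $P_\HH(V^M)$.
Put $d=\dim V^M$ and let $Q$ be Kostant's $d\times d$ polynomial matrix for
$V$. In \S\ref{sec:L} we show that
\[
\sL(V)=(S\otimes V^M)\cap\pi^{-1}QS^d,\qquad
\pi=\prod_{\alpha>0}(\alpha^\vee-m_\alpha),
\]
is naturally an $\HH$-module. Here the $m_\alpha$ are the parameters of $\HH$.

Secondly, we classify the differential operators on the regular set of $A$,
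with coefficients polynomial in the functions $\coth\alpha$, which intertwine
the Casimir operator on functions of type $V$ with the Cherednik Laplacian.
Taking the constant term at infinity is an $\HH$-isomorphism from the space of
these operators onto $\sL(V)$ (Theorem \ref{thm:HC}). This is the central step.
It is in the spirit of Opdam's description of shift operators by their
constant terms \cite{Op1}. The operator $D_u$ with constant term $u$ has order
$\deg u$, and those of order zero are exactly the restriction maps for which
Oda proves \eqref{eq:radI}. It also follows that $\Gamma(\Psi)$ is always an
$\HH$-homomorphism $\sL(E)\to\sL(V)$.

Thirdly, we define $\Gamma_0(\Phi)(u)$ by applying $D_u$ to the restriction of
$\Phi$. Although $D_u$ has poles on the walls, the result is smooth on $A$.
Our main result (Theorem \ref{thm:main}) says that for every $V$
\begin{equation}\label{eq:Ch}
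\Gamma_0:\Hom_K(V,C^\infty(G/K))\simarrow\Hom_\HH(\sL(V),C^\infty(A)),
\end{equation}
and that \eqref{eq:radI} and \eqref{eq:radII} hold with no assumption on $E$,
$V$, $\Phi$ or $\Psi$. For single-petaled $V$ we have $\sL(V)=P_\HH(V^M)$ and
$\Gamma_0$ is Oda's map. The analytic part of the proof relies on the
Paley--Wiener theorems of Helgason and Opdam. In \S\ref{sec:Poisson} we deduce
a formula relating the Eisenstein integrals of any $K$-type on $G/K$ to Opdam's
non-symmetric hypergeometric function. We also obtain a functor which recovers
all the $K$-finite functions on $G/K$ from the $\HH$-module $C^\infty(A)$.

One might hope for a simpler theorem in two ways, and \S\ref{sec:ex} rules out
both. The first is to keep the plain restriction and to let the Cherednik
operators have matrix coefficients depending on $V$, with simple poles on the
walls. This is impossible already for $SL(3,\RR)$ (Proposition
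\ref{prop:nomatrix}). The second is to write $\sL(V)=P_\HH(U)$ for a suitable
$W$-module $U$. This fails for some $K$-types of $SL(n,\CC)$ (Proposition
\ref{prop:noinduced}), although our argument gives no explicit $n$. We work
throughout with smooth and analytic functions on $G/K$. Vector bundles and the
Cartan motion group are not treated.

\section{Graded Hecke algebras and Cherednik operators}\label{sec:H}
Our conventions are those of \cite{O2}. Let $\Lieg=\Liek+\Lies$ be the Cartan
decomposition, $\theta$ the Cartan involution, $B$ the Killing form, and
$\Sigma\supset\Sigma^+$ the restricted roots. Define $H_\alpha\in\Liea$ by
$B(H_\alpha,\cdot)=\alpha$ and put $\alpha^\vee=2H_\alpha/|\alpha|^2$. Let
$A_+=\exp\Liea_+$ be the positive chamber. Let $\Pi$ be the set of simple roots
of $R_1=2\Sigma\setminus4\Sigma$, and put
$m_\alpha=\frac12\dim\Lieg_{\alpha/2}+\dim\Lieg_\alpha>0$ for $\alpha\in R_1$.
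Then $\rho(\alpha^\vee)=m_\alpha$ for $\alpha\in\Pi$.

The algebra $\HH=S\otimes\CC W$ has the cross relations
$s_\alpha\xi=s_\alpha(\xi)s_\alpha-m_\alpha\alpha(\xi)$
$(\alpha\in\Pi,\ \xi\in\Liea)$, and its center is $S^W$. The natural action of
$W$ and the operators
\[
\sT(\xi)=\partial(\xi)-\rho(\xi)+\sum_{\alpha\in\Sigma^+}
\dim\Lieg_\alpha\,\frac{\alpha(\xi)}{1-e^{-2\alpha}}(1-s_\alpha)
\]
define a representation $\sT$ of $\HH$ on $C^\infty(A)$. We twist it by the
automorphism $\theta_\HH$ which fixes $W$ and sends $\xi$ to
$-w_0\,w_0(\xi)\,w_0$, where $w_0$ is the longest element, and write
$h\cdot f=\sT(\theta_\HH h)f$. Thus $\xi$ acts by
\begin{equation}\label{eq:xi}
-\partial(\xi)-\rho(\xi)+\sum_{\alpha\in\Sigma^+}
\dim\Lieg_\alpha\,\frac{\alpha(\xi)}{1-e^{2\alpha}}(1-s_\alpha).
\end{equation}

Let $L$ be the Casimir element. Then $\ell(L)=r(L)$, and
$\gamma(L)=L_\Liea-|\rho|^2$ is fixed by $\theta_\HH$. Here $L_\Liea$ is the sum
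of squares of an orthonormal basis of $\Liea$. For $\alpha\in\Sigma^+$ choose a
basis $\{E_{\alpha,i}\}$ of $\Lieg_\alpha$ with
$-B(E_{\alpha,i},\theta E_{\alpha,j})=2\delta_{ij}/|\alpha|^2$ and put
$Z_{\alpha,i}=E_{\alpha,i}+\theta E_{\alpha,i}$. Put
$L_0=\partial(L_\Liea)+\sum_{\alpha\in\Sigma^+}
\dim\Lieg_\alpha\coth\alpha\,\partial(H_\alpha)$. For
$\Phi\in\Hom_K(V,C^\infty(G/K))$ and $v\in V^M$ we have on $A_\reg$
\begin{align}
\sT(\gamma(L))&=L_0-\sum_{\alpha\in\Sigma^+}
\frac{|\alpha|^2\dim\Lieg_\alpha}{2\sinh^2\alpha}(1-s_\alpha),\label{eq:LH}\\
\gamma_0(\ell(L)\Phi[v])&=L_0\,\gamma_0(\Phi[v])+\sum_{\alpha\in\Sigma^+}\sum_i
\frac{|\alpha|^2}{4\sinh^2\alpha}\,\gamma_0(\Phi[Z_{\alpha,i}^2v])\label{eq:LG}
\end{align}
(see \cite[Proposition 4.3 and the proof of Proposition 5.8]{O2}). Let
$V^M_\single$ be the space of $v\in V^M$ killed by all the
$Z_{\alpha,i}(Z_{\alpha,i}^2+4)$. A $K$-type with $V^M\ne0$ is single-petaled if
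$V^M_\single=V^M$, and quasi-single-petaled if $V^M_\single\ne0$. A computation
in $\mathfrak{sl}_2$ gives $\Liea\subset(\Lies_\CC)^M_\single$.

We regard $S$ as the polynomial ring on $\Liea_\CC^*$ and denote its field of
fractions by $\FF$. For $f\in\FF$ put $f^w(\lambda)=f(w^{-1}\lambda)$ and
$\Tr f=\sum_wf^w$. The action of $\HH$ on $P_\HH(\CC_\triv)=S$ extends
$\FF^W$-linearly to $\FF$. Here $S$ acts by multiplication and
\begin{equation}\label{eq:poly}
s_\alpha\cdot f=\frac{\alpha^\vee+m_\alpha}{\alpha^\vee}f^{s_\alpha}
-\frac{m_\alpha}{\alpha^\vee}f\qquad(\alpha\in\Pi).
\end{equation}
In particular the two actions of $W$ on $\FF$ have the same invariants. Put
\[
\delta=\prod_{\alpha\in R_1^+}\alpha^\vee,\qquad
\pi=\prod_{\alpha\in R_1^+}(\alpha^\vee-m_\alpha),\qquad
\mathbf e=\sum_{w\in W}w\in\HH.
\]
Recall that $(f,g)\mapsto\Tr(fg/\delta)$ is a perfect $S^W$-valued pairing on
the free $S^W$-module $S$ \cite{De}.

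\begin{lem}\label{lem:pi}
For $f\in\FF$ we have $\mathbf e\cdot(Sf)\subset S^W$ if and only if
$\pi f\in S$. Moreover $\pi^{-1}S$ is an $\HH$-submodule of\/ $\FF$.
\end{lem}
\begin{proof}
By \eqref{eq:poly}, $\mathbf e\cdot f=\sum_w(c_wf)^w$ for some $c_w\in\FF$
independent of $f$. This is always $W$-invariant, so the $c_w$ are equal. The
coefficient of $f^{w_0}$ comes only from $w_0\cdot f$, and a reduced expression
shows that it is $\prod_{\alpha\in R_1^+}(\alpha^\vee+m_\alpha)/\alpha^\vee$.
Hence $\mathbf e\cdot f=\Tr(\pi f/\delta)$, and the first assertion follows from
perfectness. As $\mathbf e\HH=\mathbf eS$, we get
$\pi^{-1}S=\{f;\,\mathbf e\HH\cdot f\subset S^W\}$, which is $\HH$-stable.
\end{proof}

\begin{lem}\label{lem:inv}
An $\HH$-homomorphism from an $\HH$-module $\mathscr X$ to $C^\infty(A)$ is
determined by its restriction to $\mathscr X^W$.
\end{lem}
\begin{proof}
We use Opdam's Paley--Wiener theorem \cite{Op2} in the form of
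\cite[Propositions 14.14 and 14.15]{O2}: the $\HH$-module $C_c^\infty(A)$ is
isomorphic to the space of Fourier--Laplace transforms of $C_c^\infty(\Liea)$,
with the action \eqref{eq:poly}. Let $\{p_i\}$, $\{p_i^*\}$ be dual bases of $S$
over $S^W$. Each $\psi$ in this space equals $\sum_ip_i\Tr(p_i^*\psi/\delta)$,
and the traces lie in the same space. Hence
$C_c^\infty(A)=\HH\cdot C_c^\infty(A)^W$.

Now $C_c^\infty(A)\times C^\infty(A)$ carries a non-degenerate sesquilinear form
with $(h\cdot g,f)=(g,h^\star\cdot f)$, where $\star$ is an anti-involution of
$\HH$ with $w^\star=w^{-1}$ \cite[Lemma 7.8]{Op2}. If a homomorphism vanishes on
$\mathscr X^W$, each $f$ in its image satisfies $\mathbf e\HH\cdot f=0$. So $f$ is
orthogonal to $\HH\cdot C_c^\infty(A)^W$, and $f=0$.
\end{proof}

\section{The $\HH$-module attached to a $K$-type}\label{sec:L}
From now on $E$ and $V$ are arbitrary finite-dimensional $K$-modules and
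$d=\dim V^M$. Let $p^V:V\to V^M$ be the $M$-equivariant projection. The
Harish-Chandra projection $\gamma:P_G(V)\to S\otimes V^M$ is determined by
\begin{equation}\label{eq:gamma}
\gamma(1\otimes v)=1\otimes p^Vv,\quad
\gamma(\xi y)=(\xi+\rho(\xi))\gamma(y),\quad\gamma(Xy)=0
\end{equation}
for $\xi\in\Liea$ and $X\in\Lien$. For $\Psi\in\Hom_K(E,P_G(V))$, the $S$-linear
map $\Gamma(\Psi)$ sends $1\otimes e$ to $\gamma(\Psi[e])$ $(e\in E^M)$. We fix a
basis of $V^M$ and identify $S\otimes V^M$ with $S^d$.

View $S(\Lies_\CC)\otimes V=\gr P_G(V)$ as the space of polynomial maps
$\Lies\to V$, and identify $\Liea$ with $\Liea^*$. By Kostant and Rallis
\cite{KR}, the $K$-equivariant maps form a free $S(\Lies_\CC)^K$-module with a
basis $\bar y_1,\dots,\bar y_d$ of homogeneous harmonic maps. Put
$n_j=\deg\bar y_j$ and let $y_j\in P_G(V)^K$ be the symmetrization of
$\bar y_j$. Let $Q$ and $\bar Q$ be the matrices with columns $\gamma(y_j)$ and
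$\bar y_j|_\Liea$ respectively. Up to conventions, $Q$ is the matrix studied by
Kostant \cite{Ko}. The top degree part of $\gamma(y_j)$ is $\bar y_j|_\Liea$.
A regular element of $\Liea$ has stabilizer $M$, so equivariant polynomials take
every value in $V^M$ there. Hence
\begin{equation}\label{eq:degdet}
\det\bar Q\ne0,\qquad\deg\det Q=\deg\det\bar Q.
\end{equation}

For $\alpha\in R_1$ let $K_\alpha\supset M$ be the centralizer of $\ker\alpha$
in $K$, and put $c_\alpha=d-\dim V^{K_\alpha}$. This number depends only on the
$W$-orbit of $\alpha$. The first two parts of the next lemma are classical
\cite{Ko,Hel2}.

\begin{lem}\label{lem:Q}
{\normalfont(i)} $Q(\lambda)$ is invertible if
$\Real\lambda(\alpha^\vee)\le0$ for all $\alpha\in\Pi$.

\noindent{\normalfont(ii)} For $\alpha\in\Pi$ there is a rational function
$B_\alpha(x)$ of one variable, with values in $\End V^M$, such that
\begin{equation}\label{eq:B}
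Q(\lambda)=B_\alpha(\lambda(\alpha^\vee))\,Q(s_\alpha\lambda).
\end{equation}
It is regular at $x=m_\alpha$ and is the identity on $V^{K_\alpha}$.

\noindent{\normalfont(iii)} For $\alpha\in R_1^+$, the corank of $Q(\lambda)$ at
a generic point of the hyperplane $\lambda(\alpha^\vee)=m_\alpha$ is at most
$c_\alpha$.
\end{lem}
\begin{proof}
For $\eta\in(V^M)^*$ put $F_{\eta,\lambda}[v](kan)=a^{\lambda-\rho}\eta(p^Vk^{-1}v)$.
This is a $K$-map from $V$ to the spherical principal series $B_G(\lambda)$, and
\eqref{eq:gamma} gives
\begin{equation}\label{eq:F}
F_{\eta,\lambda}(y)(1)=\eta\bigl(\gamma(y)(-\lambda)\bigr)\qquad(y\in P_G(V)).
\end{equation}

(i) Suppose $\eta Q(\lambda)=0$. The $y_j$ generate $P_G(V)^K$ over
$U(\Lieg_\CC)^K$, so $F_{\eta,-\lambda}(P_G(V))$ has no non-zero $K$-fixed
vector. The Poisson transform of $F_{\eta,-\lambda}[v]$ is then an analytic
function all of whose derivatives vanish at the origin. The Poisson transform
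is injective on $B_G(-\lambda)$ when $-\Real\lambda$ is dominant
\cite[Ch.~II]{Hel2}. Hence $\eta=0$.

(ii) Let $\bar s_\alpha\in K_\alpha$ represent $s_\alpha$. Write
$\bar n\in\bar s_\alpha^{-1}N\bar s_\alpha\cap\theta N$ as
$\kappa(\bar n)e^{H(\bar n)}n$, so that $\kappa(\bar n)\in K_\alpha$ and
$H(\bar n)\in\RR\alpha^\vee$. The standard intertwining operator, normalized to
be the identity on the $K$-fixed vector, sends $F_{\eta,-\lambda}$ to
$F_{\eta B_\alpha,-s_\alpha\lambda}$, where
\[
B_\alpha=\frac{\int e^{-(\lambda+\rho)(H(\bar n))}\,
p^V(\bar s_\alpha\kappa(\bar n))^{-1}\,d\bar n}
{\int e^{-(\lambda+\rho)(H(\bar n))}\,d\bar n}.
\]
The integrals depend only on $x=\lambda(\alpha^\vee)$ and converge for
$\Real x>0$, and the denominator is positive for $x>0$. Applying \eqref{eq:F}
to the $y_j$ we get \eqref{eq:B}, which also shows that $B_\alpha$ is rational.

(iii) It suffices to find one point of the hyperplane with corank at most
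$c_\alpha$. For $\alpha\in\Pi$ the point $-s_\alpha\rho$ will do, by (i) and
(ii). Otherwise choose $\beta\in\Pi$ such that $s_\beta\alpha$ is positive and
of smaller height. As $\beta^\vee$ is not constant on the hyperplane, $B_\beta$
is regular and invertible at its generic point. So \eqref{eq:B} for $\beta$
reduces the assertion for $\alpha$ to that for $s_\beta\alpha$.
\end{proof}

\begin{defn}\label{defn:L}
Let $\HH$ act on $\FF\otimes V^M=Q\FF^d$ by $h\cdot(Qc)=Q(h\cdot c)$, where $h$
acts on each entry of $c\in\FF^d$. We put
\[
\sL(V)=(S\otimes V^M)\cap\pi^{-1}QS^d.
\]
\end{defn}
By \eqref{eq:poly} and \eqref{eq:B} we have
\begin{equation}\label{eq:s}
s_\alpha\cdot u=\frac{\alpha^\vee+m_\alpha}{\alpha^\vee}
B_\alpha(\alpha^\vee)\,u^{s_\alpha}-\frac{m_\alpha}{\alpha^\vee}u
\qquad(\alpha\in\Pi),
\end{equation}
where $u^{s_\alpha}(\lambda)=u(s_\alpha\lambda)$. So the action does not depend
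on the choice of the $y_j$.

\begin{prop}\label{prop:L}
$\sL(V)$ is the largest $\HH$-submodule of\/ $\FF\otimes V^M$ contained in
$S\otimes V^M$. Its $W$-invariants are $\bigoplus_jS^W\gamma(y_j)$.
\end{prop}
\begin{proof}
Let $u\in\sL(V)$ and $\alpha\in\Pi$. By Lemma \ref{lem:pi},
$s_\alpha\cdot u\in\pi^{-1}QS^d$, so its denominator divides $\pi$. By
\eqref{eq:s} it also divides a polynomial in $\alpha^\vee$ which does not vanish
at $m_\alpha$. Such a polynomial is prime to $\pi$. Hence
$s_\alpha\cdot u\in\sL(V)$, and $\sL(V)$ is $\HH$-stable.

Suppose $c\in(\FF^W)^d$ and $Qc\in S^d$. By Lemma \ref{lem:Q} (i), $c$ is
regular at some point of each $W$-orbit, so $c\in(S^W)^d$. This gives the second
assertion. Finally suppose $c\in\FF^d$ and $\HH\cdot Qc\subset S^d$. By what we
have just seen, $\mathbf e\cdot(fc)\in(S^W)^d$ for all $f\in S$. Hence
$\pi c\in S^d$ by Lemma \ref{lem:pi}.
\end{proof}
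For complex groups the description of the invariants corresponds to the
generalized Harish-Chandra isomorphism of \cite{KNV}.

\section{Harish-Chandra homomorphisms}\label{sec:HC}
Let $\sR$ be the algebra generated by $1$ and the $\coth\alpha$
$(\alpha\in\Sigma^+)$. It contains $(1-e^{2\alpha})^{-1}$ and
$\sinh^{-2}\alpha$. For $c\in\sR$ put $c(\infty)=\lim_{t\to\infty}c(e^{tH})$,
which is independent of $H\in\Liea_+$. Let $\sE=\sR\otimes\partial(S)$ be the
algebra of differential operators with coefficients in $\sR$, and put
$\sE(V)=\sE\otimes V^M$. An element $D=\sum_iD_i\otimes v_i$ acts on
$\Phi\in\Hom_K(V,C^\infty(G/K))$ by
\[
D\ap\Phi=\sum_iD_i\,\gamma_0(\Phi[v_i])\in C^\infty(A_\reg).
\]
Since $K/M\times A_+$ is open in $G/K$, every linear map
$V^M\to C_c^\infty(A_+)$ comes from some $\Phi$. Hence $D$ is determined by this
action.

Let $\sE$ act on $\sE(V)$ by left multiplication, and $W$ by
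$w(D_i\otimes v_i)=wD_iw^{-1}\otimes wv_i$. By \eqref{eq:xi} this makes $\sE(V)$
an $\HH$-module with $(h\cdot D)\ap\Phi=h\cdot D\ap\Phi$. On principal symbols
$\xi\in\Liea$ acts as multiplication by $-\xi$. Therefore
\begin{equation}\label{eq:free}
\sE(V)\text{ is a free $S$-module},
\end{equation}
a basis being any $\CC$-basis of $\sR\otimes V^M$. We define the \emph{constant
term} by
\[
\ct:\sE(V)\to S\otimes V^M;\qquad
c\,\partial(p)\otimes v\longmapsto c(\infty)\,p(-\lambda-\rho)\otimes v.
\]
Derivatives of elements of $\sR$ vanish at $\infty$. So
$\ct(D'D)=\ct(D')\ct(D)$ for $D'\in\sE=\sE(\CC_\triv)$, and $\ct$ is $S$-linear
by \eqref{eq:xi}.

\begin{defn}
Let $\sS(V)$ be the space of $D\in\sE(V)$ such that
\[
D\ap{\ell(L)\circ\Phi}=\sT(\gamma(L))\,D\ap\Phi
\qquad\text{for all }\Phi\in\Hom_K(V,C^\infty(G/K)).
\]
\end{defn}

\begin{thm}[the generalized Harish-Chandra homomorphism]\label{thm:HC}
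Let $E$ and $V$ be any finite-dimensional $K$-modules.

\noindent{\normalfont(i)} The map $\ct$ is an $\HH$-isomorphism
$\sS(V)\simarrow\sL(V)$. The element $D_u$ with constant term $u$ has order
$\deg u$.

\noindent{\normalfont(ii)} For $\Psi\in\Hom_K(E,P_G(V))$, the map $\Gamma(\Psi)$
restricts to an $\HH$-homomorphism $\sL(E)\to\sL(V)$, and
$D_u\ap{\Phi\circ\Psi}=D_{\Gamma(\Psi)u}\ap\Phi$ for $u\in\sL(E)$.

\noindent{\normalfont(iii)} For $v\in V^M$ we have $1\otimes v\in\sL(V)$ if and
only if $v\in V^M_\single$, and then $D_{1\otimes v}\ap\Phi=\gamma_0(\Phi[v])$.
If $V$ is single-petaled then $\sL(V)=P_\HH(V^M)$.
\end{thm}

The main point is the surjectivity in (i). We construct some elements of
$\sS(V)$ from the $K$-modules $\CC_\triv$ and $\Lies_\CC$, show by a count of
degrees that they suffice in codimension one, and obtain the rest by division.

\begin{lem}\label{lem:rad}
For $y\in P_G(V)$ there is a unique $\rad(y)\in\sE(V)$ such that
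$\rad(y)\ap\Phi=\gamma_0(\Phi(y))$ on $A_\reg$ for all $\Phi$. Its constant term
is $\gamma(y)$.
\end{lem}
\begin{proof}
Let $\alpha\in\Sigma^+$ and $X\in\Lieg_\alpha$. The vector field
$\ell(\Ad(a)(X+\theta X))$ vanishes at $aK$. Hence
$\ell(X)=(1-e^{2\alpha})^{-1}\ell(X+\theta X)$ at the points of $A_\reg$. As
$P_G(V)=U(\Lien_\CC+\Liea_\CC)\otimes V$ and $\Liek$ preserves the filtration by
degree, we can construct $\rad(y)$ inductively by
\begin{gather*}
\rad(1\otimes v)=1\otimes p^Vv,\qquad\rad(\xi y)=-\partial(\xi)\rad(y),\\
\rad(Xy)=(1-e^{2\alpha})^{-1}\rad((X+\theta X)y).
\end{gather*}
On taking constant terms these rules become \eqref{eq:gamma}.
\end{proof}

For $\Psi\in\Hom_K(E,P_G(V))$ define $\Rad(\Psi):\sE(E)\to\sE(V)$ by
$D'\otimes e\mapsto D'\rad(\Psi[e])$. Then
\begin{equation}\label{eq:Rad}
(\Rad(\Psi)D)\ap\Phi=D\ap{\Phi\circ\Psi},\qquad
\ct\circ\Rad(\Psi)=\Gamma(\Psi)\circ\ct.
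\end{equation}
The first identity shows that $\Rad(\Psi)$ is $\HH$-linear and, since $L$ is
central, that it maps $\sS(E)$ into $\sS(V)$. For $z$ in the center of
$U(\Lieg_\CC)$ let $\Psi_z$ be the multiplication by $z$ on $P_G(V)$. Then
$\sS(V)$ is the kernel of the $\HH$-endomorphism $\Rad(\Psi_L)-\gamma(L)$ of
$\sE(V)$. In particular it is an $\HH$-submodule.

\begin{lem}\label{lem:single}
For $v\in V^M$ we have $1\otimes v\in\sS(V)$ if and only if $v\in V^M_\single$.
\end{lem}
\begin{proof}
The functions $\sinh^{-2}\alpha$ $(\alpha\in\Sigma^+)$ are linearly independent.
So by \eqref{eq:LH} and \eqref{eq:LG}, $1\otimes v\in\sS(V)$ means that
$\sum_i(Z_{\alpha,i}^2+2-2s_\alpha)v=0$ for every $\alpha$. For
$Z=Z_{\alpha,i}$, the quarter turn generated by $Z$ represents $s_\alpha$. Thus
$v=\sum_{k\in\ZZ}v_k$ with $Zv_k=2\sqrt{-1}\,kv_k$ and
$s_\alpha v=\sum_k(-1)^kv_k$, and
\[
(Z^2+2-2s_\alpha)v=-\sum_k\bigl(4k^2-2+2(-1)^k\bigr)v_k.
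\]
The numbers in parentheses are zero for $|k|\le1$ and positive otherwise.
Taking the inner product with $v$, we see that the sum over $i$ vanishes
exactly when $v_k=0$ for $|k|\ge2$ and every $i$.
\end{proof}

\begin{lem}\label{lem:inj}
The map $\ct$ is an injective $\HH$-homomorphism of $\sS(V)$ into $\sL(V)$. It
takes order to degree, and its image contains $QS^d$.
\end{lem}
\begin{proof}
We start with a well-known argument on symbols, which goes back to Berezin. Let
$0\ne D\in\sS(V)$ have order $k$ and principal symbol $\sigma(H,\nu)$, where
$H,\nu\in\Liea$. By \eqref{eq:LH} and \eqref{eq:LG}, the terms of order $k+1$ in
the equation defining $\sS(V)$ come only from $[\partial(L_\Liea),D]$. Their
vanishing says that $\sigma(H+t\nu,\nu)$ is locally independent of $t$. Taking
$H,\nu\in\Liea_+$ and letting $t\to\infty$, we see that $\sigma$ does not depend
on $H$. Hence $\ct(D)$ has degree exactly $k$, and $\ct$ is injective.

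Since $1\in\sS(\CC_\triv)$, the elements $\rad(y_j)$ lie in $\sS(V)$ and are
$W$-fixed. Their constant terms are the columns of $Q$. Given $D\in\sS(V)$,
choose $0\ne q\in S^W$ and $c\in S^d$ with $q\ct(D)=Qc$. By injectivity
$q\cdot D=\sum_jc_j\cdot\rad(y_j)$. For $h\in\HH$ it follows that
$qh\cdot D=\sum_j(h\cdot c_j)\cdot\rad(y_j)$, whence
\[
q\ct(h\cdot D)=Q(h\cdot c)=q\,h\cdot\ct(D).
\]
So $\ct$ is $\HH$-linear, and its image lies in $\sL(V)$ by Proposition
\ref{prop:L}.
\end{proof}

\begin{lem}\label{lem:codim}
Put $\mathscr N=\ct(\sS(V))$. Then $\mathscr N_{\mathfrak p}=\sL(V)_{\mathfrak p}$
for every prime ideal $\mathfrak p$ of $S$ of height one.
\end{lem}
\begin{proof}
For a submodule $\mathscr X\subset S^d$ of rank $d$ put
\[
\mathbf d(\mathscr X)=\sum_{\mathfrak p}\deg\mathfrak p\cdot
\operatorname{length}\,(S^d/\mathscr X)_{\mathfrak p}.
\]
Here $\mathfrak p$ runs over the primes of height one, and $\deg\mathfrak p$ is
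the degree of a generator. With $l=\dim\Liea$, the elements of degree at most
$k$ span a subspace of $S^d/\mathscr X$ of dimension
$\mathbf d(\mathscr X)k^{l-1}/(l-1)!+o(k^{l-1})$. Hence
$\mathbf d(\mathscr X)=\mathbf d(\gr\mathscr X)$, where $\gr\mathscr X$ is spanned
by the top degree parts of elements of $\mathscr X$. By \eqref{eq:degdet} we
have $\mathbf d(QS^d)=\mathbf d(\bar QS^d)=\deg\det Q$. Since
$\mathscr N\subset\sL(V)$, it suffices to prove
\begin{equation}\label{eq:count}
\mathbf d(\gr\mathscr N)\le\deg\det Q-\sum_{\alpha\in R_1^+}c_\alpha
\le\mathbf d(\sL(V)).
\end{equation}

The module $\sL(V)/QS^d$ is the kernel of $\pi$ on $S^d/QS^d$. The only primes
of height one in its support are among the $\mathfrak p=(\alpha^\vee-m_\alpha)$,
$\alpha\in R_1^+$. At such a prime $\pi$ is a uniformizer, so the length of this
kernel is the corank of $Q$ modulo $\mathfrak p$. Thus Lemma \ref{lem:Q} (iii)
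gives the second inequality.

For the first, symmetrize the $K$-map $\Lies_\CC\ni X\mapsto\partial(X)\bar y_j$
to get $\Psi_j\in\Hom_K(\Lies_\CC,P_G(V))$. For $\xi\in\Liea$ we have
$1\otimes\xi\in\sS(\Lies_\CC)$ by Lemma \ref{lem:single}, and therefore
$\gamma(\Psi_j[\xi])\in\mathscr N$. This element has degree at most $n_j-1$, and
its part of that degree is $\partial(\xi)(\bar y_j|_\Liea)$. So $\gr\mathscr N$
contains the columns of $\bar Q$ and all their first derivatives.

Fix $\alpha\in R_1^+$ and put $x=\alpha^\vee$, $\mathfrak p=(x)$. Choose
$\xi\in\Liea$ with $\partial(\xi)x=1$. By the Leibniz rule
$(\gr\mathscr N)_{\mathfrak p}$ contains both $\bar QS_{\mathfrak p}^d$ and
$\partial(\xi)(\bar QS_{\mathfrak p}^d)$. Take a basis $\{b_i\}$ of
$S_{\mathfrak p}^d$ such that
$\bar QS_{\mathfrak p}^d=\bigoplus_iS_{\mathfrak p}x^{k_i}b_i$. On $\ker\alpha$
the equivariant maps $\bar y_j$ take values in $V^{K_\alpha}$. Hence at least
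$c_\alpha$ of the $k_i$ are positive. For these $i$,
\[
\partial(\xi)(x^{k_i}b_i)=k_ix^{k_i-1}b_i',\qquad b_i'\equiv b_i\pmod x.
\]
Replacing these $b_i$ by $b_i'$ gives another basis of $S_{\mathfrak p}^d$. So
the colength of $(\gr\mathscr N)_{\mathfrak p}$ is at most $\sum_ik_i-c_\alpha$.
Summing over $\alpha$, and using $\gr\mathscr N\supset\bar QS^d$ at the other
primes, we get the first inequality of \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of {\normalfont Theorem \ref{thm:HC}}]
By Lemma \ref{lem:codim} the annihilator of $\sL(V)/\mathscr N$ lies in no prime
of height one. So it contains two coprime non-zero elements $f$ and $g$. For
$u\in\sL(V)$ take $D_1,D_2\in\sS(V)$ with $\ct(D_1)=fu$ and $\ct(D_2)=gu$. Then
$g\cdot D_1=f\cdot D_2$ by injectivity. By \eqref{eq:free} we get
$D_1=f\cdot D$ for some $D\in\sE(V)$. Since $\sS(V)$ is the kernel of an
endomorphism of the torsion-free $S$-module $\sE(V)$, we have $D\in\sS(V)$, and
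$\ct(D)=u$. Together with Lemma \ref{lem:inj} this proves (i).

Part (ii) follows from (i) and \eqref{eq:Rad}. An element of $\sS(V)$ of order
zero has constant coefficients, by the proof of Lemma \ref{lem:inj}. So the first
assertion of (iii) follows from (i) and Lemma \ref{lem:single}. If $V$ is
single-petaled, then $1\otimes V^M\subset\sS(V)$ is a $W$-submodule isomorphic to
$V^M$ which generates $\sS(V)$ freely over $S$. This gives the second.
\end{proof}

\begin{rem}
If $u\in\sL(V)$ and $\pi u=Qc$, then
\[
\pi\cdot D_u=\sum_jc_j\cdot\rad(y_j).
\]
As $\pi$ acts with a constant scalar principal symbol, $D_u$ can be computed from
this identity by a finite long division.
\end{rem}

\section{Radial part formulas}\label{sec:rad}
Let $\sF$ be the class $C^\infty$ of smooth functions or the class $\sA$ of
analytic functions.

\begin{thm}[the radial part formula]\label{thm:main}
Let $E$ and $V$ be any finite-dimensional $K$-modules.

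\noindent{\normalfont(i)} For $\Phi\in\Hom_K(V,\sF(G/K))$ and $u\in\sL(V)$, the
function $D_u\ap\Phi$ extends to an element $\Gamma_0(\Phi)(u)$ of $\sF(A)$.

\noindent{\normalfont(ii)} This defines a bijection
\[
\Gamma_0:\Hom_K(V,\sF(G/K))\simarrow\Hom_\HH(\sL(V),\sF(A)).
\]

\noindent{\normalfont(iii)} For all $\Phi$ as in {\normalfont(i)},
$\Delta\in U(\Lieg_\CC)^K$ and $\Psi\in\Hom_K(E,P_G(V))$,
\[
\Gamma_0(r(\Delta)\circ\Phi)=\sT(\gamma(\Delta))\circ\Gamma_0(\Phi),\qquad
\Gamma_0(\Phi\circ\Psi)=\Gamma_0(\Phi)\circ\Gamma(\Psi).
\]
\end{thm}

The proof uses two theorems of Helgason. The first says that every non-zero
invariant differential operator maps $C^\infty(G/K)$ onto itself \cite{Hel1}.
The second is the Paley--Wiener theorem for a $K$-type
\cite[Ch.~III, Theorem 5.11]{Hel2}: the Fourier transform maps
$(C_c^\infty(G/K)\otimes V)^K$ bijectively onto the space of products of
Kostant's matrix with vectors of $W$-invariant Paley--Wiener functions.

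We restate the latter. Write $y_j=\sum_iY_{ij}\otimes v_i$, where $\{v_i\}$ is a
basis of $V$ and the $Y_{ij}\in U(\Lieg_\CC)$ are symmetrized harmonic
polynomials. Define
\begin{align*}
J:(C_c^\infty(G/K)^K)^d&\longrightarrow(C_c^\infty(G/K)\otimes V)^K;\\
(g_j)&\longmapsto\sum_{i,j}(-1)^{n_j}\ell(Y_{ij})g_j\otimes v_i.
\end{align*}
On the Fourier side $J$ multiplies the spherical transforms of the $g_j$ by
Kostant's matrix. So the theorem, applied to $V$ and to $\CC_\triv$, says that
$J$ is bijective. By the open mapping theorem for LF-spaces it is a
homeomorphism. (For disconnected $G$, apply this to the identity component and
take $M$-invariants.)

\begin{lem}\label{lem:Helgason}
The map $\Phi\mapsto(\Phi(y_1),\dots,\Phi(y_d))$ is a bijection of
$\Hom_K(V,\sF(G/K))$ onto $(\sF(G/K)^K)^d$.
\end{lem}
\begin{proof}
On distributions this map is the transpose of $J$, and hence is bijective. Let
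$\Phi$ be the distribution corresponding to $f\in(\sF(G/K)^K)^d$, so that
$\langle\Phi,\psi\rangle=\langle f,J^{-1}\psi\rangle$. Let $\Omega$ be a ball
about the origin. By continuity of $J^{-1}$ there are a ball $\Omega'$ and
constants $s$, $C$, independent of $f$, such that
$\|\Phi\|_{H^{-s}(\Omega)}\le C\sup_{\Omega'}|f|$. As $J$ commutes with
$\ell(L)$, we get
\[
\|\ell(L)^k\Phi\|_{H^{-s}(\Omega)}\le C\sup_{\Omega'}|\ell(L)^kf|
\qquad(k=0,1,2,\dots).
\]
The operator $\ell(L)$ is elliptic on $G/K$, so $\Phi$ is smooth. If $f$ is
analytic, the right-hand side is at most $C_1^{k+1}(2k)!$. Interior elliptic
estimates give a bound of the same form for the $L^2$-norm of $\ell(L)^k\Phi$ on
any smaller ball. Hence $\Phi$ is analytic, by the theorem of Kotake and
Narasimhan \cite{KN}.
\end{proof}

\begin{proof}[Proof of {\normalfont Theorem \ref{thm:main}}]
(i) The ring $S$ is integral over the image under $\gamma$ of the center of
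$U(\Lieg_\CC)$. So there is a central $z$ with $0\ne\gamma(z)\in\pi S$. Since
$z\in U(\Liem_\CC+\Liea_\CC)+\Lien_\CC U(\Lieg_\CC)$ and $\Liem$ kills $V^M$, the
map $\Gamma(\Psi_z)$ is the multiplication by $\gamma(z)$. By Helgason's
surjectivity theorem and averaging over $K$, we have
$\Phi=\ell(z)\circ\Phi'=\Phi'\circ\Psi_z$ for some
$\Phi'\in\Hom_K(V,C^\infty(G/K))$. Write $\gamma(z)u=Qc$ with $c\in S^d$. Then
Theorem \ref{thm:HC} gives
\[
D_u\ap\Phi=D_{\gamma(z)u}\ap{\Phi'}=\sum_jc_j\cdot\gamma_0(\Phi'(y_j)),
\]
which is smooth on $A$. If $\Phi$ is analytic, so is the product of this
function with a power of $\prod_{\alpha\in\Sigma^+}\alpha$. A smooth function
whose product with a non-zero linear form is analytic is itself analytic. This
proves (i).

(ii) The map $\Gamma_0(\Phi)$ is $\HH$-linear by Theorem \ref{thm:HC} (i).
Consider
\[
\Hom_K(V,\sF(G/K))\xrightarrow{\ \Gamma_0\ }\Hom_\HH(\sL(V),\sF(A))
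\longrightarrow(\sF(A)^W)^d,
\]
where the second arrow is evaluation at the $\gamma(y_j)$. That arrow is
injective by Proposition \ref{prop:L} and Lemma \ref{lem:inv}. The composite
sends $\Phi$ to $(\gamma_0(\Phi(y_j)))_j$. It is bijective by Lemma
\ref{lem:Helgason} and the restriction theorem $\sF(G/K)^K\simeq\sF(A)^W$
(\cite{Da}, \cite[Theorem 15.1]{O2}). Hence both arrows are bijective.

(iii) The second formula is Theorem \ref{thm:HC} (ii). Both sides of the first
are $\HH$-homomorphisms $\sL(V)\to C^\infty(A)$. Since $r(\Delta)$ commutes with
$\ell(U(\Lieg_\CC))$, they agree on each $\gamma(y_j)$ by \eqref{eq:classical}.
So they are equal.
\end{proof}

\section{Poisson transforms and a functor}\label{sec:Poisson}
For $\lambda\in\Liea_\CC^*$ let $\sA(G/K,\lambda)$ and $\sA(A,\lambda)$ be the
spaces of smooth functions on which $r(\Delta)$, respectively
$\sT(\gamma(\Delta))$, acts by $\gamma(\Delta)(\lambda)$ for all
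$\Delta\in U(\Lieg_\CC)^K$. Theorem \ref{thm:main} gives, for every $V$,
\begin{equation}\label{eq:spec}
\Gamma_0:\Hom_K(V,\sA(G/K,\lambda))\simarrow\Hom_\HH(\sL(V),\sA(A,\lambda)).
\end{equation}
We compute this map on the Eisenstein integrals
\[
\Phi_{\eta,\lambda}[v](g)=\int_KF_{\eta,\lambda}[v](gk)\,dk\qquad(\eta\in(V^M)^*).
\]
Let $\mathbf G(\lambda,a)$ be Opdam's function \cite{Op2}, characterized by
$\sT(\xi)\mathbf G=\lambda(\xi)\mathbf G$ and $\mathbf G(\lambda,1)=1$. The next
formula extends \cite[Theorem 12.3 (i)]{O2}, which is the case $\deg u=0$.

\begin{cor}
For any $V$, $\eta$, $\lambda$ and any $u\in\sL(V)$,
\[
\Gamma_0(\Phi_{\eta,\lambda})(u)(a)=\frac1{|W|}\sum_{w\in W}
\eta\bigl((w^{-1}\cdot u)(-\lambda)\bigr)\,\mathbf G(\lambda,w^{-1}a).
\]
\end{cor}
\begin{proof}
By Frobenius reciprocity the functional $u\mapsto\eta(u(-\lambda))$ defines an
$\HH$-homomorphism from $\sL(V)$ to the principal series $B_\HH(\lambda)$ of
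\cite[\S9]{O2}. The right-hand side is its composite with the Poisson transform
$\mathcal P_\HH^\lambda$ of \cite[\S12]{O2}, so it is $\HH$-linear in $u$. For
$u=\gamma(y_j)$ both sides equal $\eta(u(-\lambda))$ times the spherical function
$\phi_\lambda(a)$, by \eqref{eq:F}. Now apply Lemma \ref{lem:inv}.
\end{proof}

\begin{cor}
There is a left exact functor $\widehat\Xi$ from $\HH$-modules to
$(\Lieg_\CC,K)$-modules with
$\Hom_K(V,\widehat\Xi(\mathscr X))=\Hom_\HH(\sL(V),\mathscr X)$ for all $V$. It
satisfies
\[
\widehat\Xi(\sF(A))\simeq\sF(G/K)_\Kf,\qquad
\widehat\Xi(\sA(A,\lambda))\simeq\sA(G/K,\lambda)_\Kf
\]
for every $\lambda\in\Liea_\CC^*$.
\end{cor}
\begin{proof}
The $P_G(V)$ are finitely generated projective objects which generate the
category of $(\Lieg_\CC,K)$-modules. So this category is equivalent to that of
contravariant linear functors from the full subcategory $\{P_G(V)\}$ to vector
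spaces. By Theorem \ref{thm:HC} (ii), $P_G(V)\mapsto\Hom_\HH(\sL(V),\mathscr X)$
is such a functor, and it defines $\widehat\Xi(\mathscr X)$. By
\eqref{eq:radII}, the bijections in Theorem \ref{thm:main} (ii) and
\eqref{eq:spec} are natural in $P_G(V)$.
\end{proof}

The three functors of \cite{O2} do not have the last property. For
$G=SL(2,\RR)$, none of them sends $\sA(A,3\rho)$ to $\sA(G/K,3\rho)_\Kf$
\cite[Theorem 19.2]{O2}.

\section{Examples and counterexamples}\label{sec:ex}
\begin{exmp}\label{exmp:rank1}
Let $G=SO_0(p+1,1)$ with $p\ge2$, let $\Sigma^+=\{\alpha\}$, and put
$t=\alpha(\log a)$. Let $V_j$ be the space of spherical harmonics of degree
$j\ge1$. The radial part of $L$ on $V_j$ is $|\alpha|^2$ times
\[
L_j=\partial_t^2+p\coth t\,\partial_t-j(j+p-1)\sinh^{-2}t.
\]
The operator $A_i=\partial_t+(p+i)\coth t$ satisfies $L_iA_i=A_iL_{i+1}$. So
$A_1\cdots A_{j-1}$ takes functions of type $V_j$ to odd functions and defines an
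element of $\sS(V_j)$. With $x=(2\alpha)^\vee$ and $m=p/2$, its constant term is
$\pm(x-m-1)\cdots(x-m-j+1)$. This generates $\sL(V_j)$ over $S$, because
$\deg Q=j$. Hence $\sL(V_j)\simeq P_\HH(\CC_{\mathrm{sgn}})$ for all $j\ge1$, and
$Q$ is a constant multiple of $(x-m)(x-m-1)\cdots(x-m-j+1)$.
\end{exmp}

We now turn to the two simplifications mentioned in the introduction. In the
first, a $W$-homomorphism $V^M\to C^\infty(A_\reg)$ is viewed as an equivariant
function on $\Liea_\reg$ with values in $U=(V^M)^*$, and $w\in W$ acts on
$U$-valued functions through the argument only.

\begin{prop}\label{prop:nomatrix}
Let $G=SL(3,\RR)$ and let $V$ be the $9$-dimensional $K$-type. There is no
commuting family
\[
T_\xi=\partial(\xi)+\sum_{w\in W}c_w(\xi)\,w,\qquad
c_w(\xi)\in\sum_{\alpha\in\Sigma^+}\frac1\alpha\,C^\infty(\Liea,\End U),
\]
linear in $\xi\in\Liea$, such that $\sum_iT_{\xi_i}^2$ agrees on equivariant
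functions with the radial part of $L$ up to an additive constant. Here
$\{\xi_i\}$ is an orthonormal basis of $\Liea$.
\end{prop}
\begin{proof}
Realize $V$ as the harmonic quartics on $\RR^3$. Then $U\simeq V^M$ consists of
those even in each variable, and has dimension $3$. The operator
$\Omega_\alpha=-Z_{\alpha,1}^2/4$ on $U$ has the eigenvalues $j^2$ $(j=0,1,2)$.
The action $\sigma_\alpha$ of $s_\alpha$ on $U$ is $(-1)^j$ on the corresponding
eigenspaces. The $W$-fixed vectors are the multiples of
$v=x^4+y^4+z^4-\frac35(x^2+y^2+z^2)^2$. This polynomial is non-zero on the
coordinate axes and is not invariant under rotations about them. So it is not an
eigenvector of any $\Omega_\alpha$.

Suppose a family exists. Rescaling $\Liea$ and passing to the limit at the
origin, we may assume $c_w(\xi)\in\sum_\alpha\alpha^{-1}\End U$, and by
\eqref{eq:LG} we may replace the radial part of $L$ by
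\[
\partial(L_\Liea)+\sum_{\alpha\in\Sigma^+}
\Bigl(\frac1\alpha\partial(H_\alpha)-\frac{|\alpha|^2}{\alpha^2}\Omega_\alpha\Bigr).
\]
The first order terms of $[T_\xi,T_\zeta]=0$ give
$c_w(\zeta)\partial(\xi-w\xi)=c_w(\xi)\partial(\zeta-w\zeta)$. Hence $c_w=0$ for
the two rotations, and $c_{s_\alpha}(\xi)=-\alpha(\xi)b_\alpha$ for some function
$b_\alpha$. The first order terms of $\sum_iT_{\xi_i}^2$ give
$c_1(\xi)=\sum_\alpha\alpha(\xi)/(2\alpha)$, which we remove by conjugating with
$\prod_\alpha|\alpha(\cdot)|^{1/2}$. The coefficient of $s_\alpha$ in the
commutator now shows that $b_\alpha$ is a function of $\alpha$ alone. Thus
\[
T_\xi=\partial(\xi)-\sum_{\alpha\in\Sigma^+}
\frac{\alpha(\xi)}{\alpha}C_\alpha s_\alpha,\qquad C_\alpha\in\End U.
\]

Put $C_{-\alpha}=C_\alpha$ and let $a,b,c$ be roots with $a+b+c=0$, in any order.
The coefficient of $s_as_b$ in the commutator gives
$b\,C_aC_b+c\,C_bC_c+a\,C_cC_a=0$, that is,
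\begin{equation}\label{eq:braid}
C_aC_b=C_bC_c=C_cC_a.
\end{equation}
The same relation cancels the mixed terms of $\sum_iT_{\xi_i}^2$. Comparing the
coefficients of $\alpha^{-2}$ we get
\begin{equation}\label{eq:quad}
C_\alpha^2-C_\alpha\sigma_\alpha=\Omega_\alpha-\tfrac14.
\end{equation}
Apply a left eigenvector of $C_\alpha$ to \eqref{eq:quad}. Its eigenvalue $\mu$
must satisfy $\mu^2-(-1)^j\mu=j^2-\frac14$ for some $j$, so
$\mu\in\{\frac12,-\frac32,\frac52\}$. In particular each $C_\alpha$ is
invertible. From \eqref{eq:braid} we get $C_c^2C_a=C_cC_bC_c=C_aC_c^2$ and
$C_aC_b^2=C_cC_aC_b=C_c^2C_a$. Hence $C_b^2=C_c^2$, which can be written as
\[
C_b(C_b-C_c)+(C_b-C_c)C_c=0.
\]
No two of the possible eigenvalues have sum zero, so $C_b=C_c$. By
\eqref{eq:quad}, $\Omega_\alpha v$ is then independent of $\alpha$. It is
therefore $W$-fixed and a multiple of $v$, a contradiction.
\end{proof}

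\begin{prop}\label{prop:noinduced}
There are an integer $n$ and a $K$-type $V$ of $SL(n,\CC)$ such that $\sL(V)$ is
not isomorphic to $P_\HH(U)$ for any $W$-module $U$.
\end{prop}

The proof rests on a numerical constraint. For $\Theta\subset\Pi$ let $W_\Theta$
be generated by the $s_\alpha$, and $K_\Theta$ by $M$ and the $K_\alpha$, with
$\alpha\in\Theta$.

\begin{lem}\label{lem:parabolic}
If $G=SL(n,\CC)$ and $\sL(V)\simeq P_\HH(U)$, then
$\dim U^{W_\Theta}=\dim V^{K_\Theta}$ for all $\Theta\subset\Pi$.
\end{lem}
\begin{proof}
The rules $\xi\mapsto-\rho(\xi)$ and $w\mapsto1$ define a character of $\HH$. We
count the functionals on the module which transform by this character under the
subalgebra $S\otimes\CC W_\Theta$. On $P_\HH(U)$ they form a space of dimension
$\dim U^{W_\Theta}$.

As $Q(-\rho)$ is invertible, the functionals on $\sL(V)$ which transform
correctly under $S$ are the maps $u\mapsto\eta(u(-\rho))$ with $\eta\in(V^M)^*$.
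Let $\alpha\in\Pi$. We have $m_\alpha=1$. By Example \ref{exmp:rank1} with $p=2$,
$B_\alpha(x)$ equals $\prod_{i=1}^j(i-x)/(i+x)$ on the part of $V^M$ of spin $j$
under $K_\alpha$. Its residue $R_\alpha$ at $x=-1$ has as image the orthogonal
complement of $V^{K_\alpha}$ in $V^M$. By \eqref{eq:s},
\[
(u-s_\alpha\cdot u)(-\rho)=R_\alpha\,u(-s_\alpha\rho).
\]
Since $(x-1)B_\alpha(x)^{-1}$ is regular at $x=1$, \eqref{eq:B} shows that
$\pi Q^{-1}$ is regular at $-s_\alpha\rho$. So $u(-s_\alpha\rho)$ takes every
value in $V^M$ as $u$ runs over $\sL(V)$. Thus the functional is
$s_\alpha$-invariant exactly when $\eta\circ p^V$ is $K_\alpha$-invariant, and
the lemma follows.
\end{proof}

\begin{proof}[Proof of {\normalfont Proposition \ref{prop:noinduced}}]
Assume the contrary. As $\sL$ is additive, Lemma \ref{lem:parabolic} applies to
the $SU(n)$-module $(\CC^n\otimes\CC^{n*})^{\otimes k}$. We obtain modules
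$U_{n,k}$ of the symmetric group $\mathfrak S_n$ such that, for every composition
$n=a_1+\dots+a_q$,
\[
\dim U_{n,k}^{\,\mathfrak S_{a_1}\times\dots\times\mathfrak S_{a_q}}
=\int_{U(a_1)\times\dots\times U(a_q)}|\tr g|^{2k}\,dg.
\]
Fix $t>0$ and put $\chi_a=\int_{U(a)}e^{2t\Real\tr g}\,dg$, with $\chi_0=1$.
Expanding the exponential gives
\[
\chi_{a_1}\cdots\chi_{a_q}=\sum_{k\ge0}\frac{t^{2k}}{k!^2}
\dim U_{n,k}^{\,\mathfrak S_{a_1}\times\dots\times\mathfrak S_{a_q}}.
\]
Consider the homomorphism on symmetric functions which sends the complete
symmetric function $h_a$ to $\chi_a$. By the last identity, in degree $n$ it is a
non-negative combination of the pairings with the characters of the $U_{n,k}$.
So it is non-negative on skew Schur functions. By the Jacobi--Trudi identity, all
minors of the Toeplitz matrix $(\chi_{j-i})$ are non-negative. Edrei's theorem
\cite{Ed} then gives
\begin{equation}\label{eq:Edrei}
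\sum_{a\ge0}\chi_az^a=e^{cz}\prod_i\frac{1+p_iz}{1-q_iz},\qquad
c,p_i,q_i\ge0,\quad\sum_i(p_i+q_i)<\infty.
\end{equation}

The integral $\int_{U(a)}|\tr g|^{2k}dg$ counts the permutations of $k$ letters
with no increasing subsequence longer than $a$ \cite{Ra}. Let $X_t$ be the length
of the longest increasing subsequence of a random permutation whose size is
Poisson with mean $t^2$. Then $e^{-t^2}\chi_a$ is the probability that
$X_t\le a$. So the generating function of $X_t$ is $e^{-t^2}(1-z)$ times
\eqref{eq:Edrei}. It is entire and equals $1$ at $z=1$, so exactly one $q_i$ is
non-zero, and it equals $1$. Therefore $X_t$ has the law of a sum of independent
Bernoulli variables and a Poisson variable.

If the variance of $X_t$ stays bounded along a sequence $t\to\infty$, any limit
law of $(X_t-2t)/t^{1/3}$ is degenerate. Otherwise the central limit theorem
applies, and any non-degenerate limit law is normal. But by the theorem of Baik,
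Deift and Johansson \cite{BDJ}, $(X_t-2t)/t^{1/3}$ converges to the Tracy--Widom
law, which is neither degenerate nor normal. This is a contradiction.
\end{proof}

\end{document}
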